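\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\P{{\mathbb P}}
\newcommand\Qbar{\overline{\Q}}
\newcommand\kbar{\overline{k}}
\newcommand\Tor{\mathrm{Tor}}
\newcommand\hhat{\hat{h}}

\begin{document}

\title{Torsion points and Siegel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a\neq b$ be algebraic numbers other than $0$ and $1$. DeMarco, Wang and Ye, strengthening a theorem of Masser and Zannier, showed that the points with abscissas $a$ and $b$ on the curve $y^2=x(x-1)(x-t)$ can both have small N\'eron--Tate height for only finitely many $t$. We give a short elementary proof. One application of Siegel's lemma shows that infinitely many such parameters would make each point torsion whenever the order of the other is a power of $2$. A comparison of two $2$-adic discs rules this out. No equidistribution, potential theory or point counting is used.
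\end{abstract}

\maketitle

\section{Introduction}

For $t\in\C\setminus\{0,1\}$, let $E_t$ be the Legendre curve $y^2=x(x-1)(x-t)$, and let $P_c(t)$ be a point of $E_t$ with abscissa $c$. Write $\Tor(c)$ for the set of $t\in \C\setminus\{0,1\}$ at which $P_c(t)$ has finite order. Our starting point is a theorem from \cite{MZ1,MZ2}.

\begin{theorem}[Masser--Zannier]\label{MZ}
If $a,b\in\Qbar\setminus\{0,1\}$ are distinct, then $\Tor(a)\cap\Tor(b)$ is finite.
\end{theorem}

Doubling on $E_t$ acts on abscissas by the Latt\`es map
$$f_t(z)=\frac{(z^2-t)^2}{4z(z-1)(z-t)}.$$
Thus $t\in\Tor(c)$ exactly when $c$ has a finite orbit under $f_t$. For algebraic $c$ and $t$, the N\'eron--Tate height of $P_c(t)$ is
\begin{equation}\label{NT}
\hhat_c(t)=\frac12\lim_{n\to\infty}4^{-n}\,h(f_t^n(c)),
\end{equation}
where $h$ is the Weil height, and it vanishes exactly when $t\in\Tor(c)$. The purpose of this note is to give a simple proof of the main theorem of \cite{DWY}, which contains Theorem \ref{MZ}.

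\begin{theorem}[DeMarco--Wang--Ye]\label{main}
For $a,b\in\Qbar\setminus\{0,1\}$, each of these conditions implies the others:
\begin{enumerate}
\item $\Tor(a)\cap\Tor(b)$ is infinite;
\item $\Tor(a)=\Tor(b)$;
\item $\hhat_a(\tau_j)+\hhat_b(\tau_j)\to0$ along a sequence of distinct $\tau_j\in\Qbar\setminus\{0,1\}$;
\item $a=b$.
\end{enumerate}
\end{theorem}

The definitions above make sense for a \emph{marked point} $c\in\C(t)$, with $c(t)$ in place of $c$. Our argument also gives the companion result of \cite{DWY} for marked points. For that result only, we quote \cite{MZ2}, as is done in \cite{DWY}. If $a$ or $b$ has a transcendental coefficient, then heights and the parameters $\tau_j$ are taken over a function field; see \S\ref{functionfield}.

\begin{theorem}[DeMarco--Wang--Ye]\label{moving}
For $a,b\in\C(t)\setminus\{0,1,t\}$, each of the conditions $(1)$, $(2)$, $(3)$ is equivalent to
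\begin{enumerate}
\item[$(4')$] $[m]P_a+[n]P_b=0$ identically, for some nonzero integers $m$ and $n$.
\end{enumerate}
\end{theorem}

Masser and Zannier played a count of rational points on a transcendental surface against lower bounds for the degrees of torsion points. The proof in \cite{DWY} applies arithmetic equidistribution on Berkovich lines. To do so it constructs adelic potentials, proves that they are continuous at $t=0,1,\infty$, and computes their capacities. It then distinguishes the limit measures by an integral formula. Equidistribution also underlies the generalizations by DeMarco--Mavraki \cite{DM} and K\"uhne \cite{Ku}. The quasi-projective equidistribution theorems of Yuan--Zhang \cite{YZ} and Gauthier \cite{Ga} make the analysis at the singular parameters unnecessary, but they rest on arithmetic intersection theory. Stoll \cite{St} found an elementary proof of Theorem \ref{MZ} when $a$ and $b$ are not $2$-adically close; see also Mavraki \cite{Ma}.

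The proof below treats all pairs, and small heights as well as torsion, without introducing a measure. Apart from basic properties of heights, its only arithmetic input is Siegel's lemma. Several of its ingredients have precedents. Building an identity by Siegel's lemma, bounding its order of vanishing and extracting a leading term is the scheme of Thue's method; the closest version we know is Habegger's proof of quasi-equivalence of heights \cite{Ha}. Habegger bounds the linear system by an equation of the curve. We bound it by evaluating at small points, a device familiar from the work of Amoroso and David on tori \cite{AD}. The $2$-adic Lemma \ref{disc} is a weak form of results in \cite[\S3]{St}. What appears to be new is that these tools can replace equidistribution, and that three parameters then suffice to separate any $a$ from any $b$.

\subsection{Dynamical and arithmetic statements}
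For a marked point $c$, let $c_n$ be the rational function $t\mapsto f_t^n(c(t))$. We say that $c$ has \emph{full growth} if $\deg c_n\asymp4^n$ as $n\to\infty$. The parameters at which the order of $P_c$ is a power of $2$ form the set
$$\Tor_2(c)=\{t\in\C\setminus\{0,1\}: c_n(t)=\infty\text{ for some }n\}\subset\Tor(c).$$

\begin{prop}\label{growth}
Every constant $c\in\C\setminus\{0,1\}$ has full growth. For every marked point $c$ of full growth, $\Tor_2(c)$ is infinite.
\end{prop}

The next statement takes the place of equidistribution.

\begin{theorem}\label{transfer}
If $a,b\in\Qbar(t)$ have full growth and satisfy condition $(3)$, then $\Tor_2(a)\subset\Tor(b)$.
\end{theorem}

The last one takes the place of the comparison of measures.

\begin{prop}\label{separate}
Let $a,b\in\Qbar\setminus\{0,1\}$ be distinct, with $a\in\Tor(b)$ and $b\in\Tor(a)$. Then $\Tor(a)\cap\Tor(b)$ has no elements other than $a$ and $b$.
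\end{prop}

\subsection{Proof of Theorems \ref{MZ} and \ref{main}}
Clearly (4) implies (2), and (2) implies (1) by Proposition \ref{growth}. Each element of $\Tor(a)$ solves a nontrivial equation $a_n(t)=a_m(t)$, so it is algebraic. Hence (1) implies (3).

Suppose that (3) holds and $a\neq b$. Theorem \ref{transfer} gives
$$\Tor_2(a)\subset\Tor(b)\quad\text{and}\quad\Tor_2(b)\subset\Tor(a).$$
Since $f_a(a)=f_b(b)=\infty$, we have $a\in\Tor(b)$ and $b\in\Tor(a)$. But $\Tor(a)\cap\Tor(b)$ contains the infinite set $\Tor_2(a)$, contrary to Proposition \ref{separate}. This proves Theorem \ref{main}, and Theorem \ref{MZ} is the implication $(1)\Rightarrow(4)$. \qed

\section{Heights and Siegel's lemma}

This section records the standard facts that we need; a general reference is \cite{BG}.

\subsection{The Weil height}
Let $k$ be a number field. For each place $v$ of $k$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value on $\Q$, let $\C_v$ be the completion of an algebraic closure of $k_v$, and put $n_v=[k_v:\Q_v]/[k:\Q]$. The height of a nonzero vector $\xi\in k^M$ is
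$$h(\xi)=\sum_v n_v\log\|\xi\|_v,\qquad \|\xi\|_v=\max_i|\xi_i|_v.$$
It is unchanged by scaling $\xi$ or enlarging $k$. On $\P^1$ we put $h(X/Y)=h(X,Y)$. A rational function $r\in\Qbar(t)$ satisfies $h(r(t))=(\deg r)\,h(t)+O_r(1)$.

\subsection{Siegel's lemma}
We use the following form of the theorem of Bombieri and Vaaler \cite{BV}.

\begin{lemma}\label{siegel}
Let $W\subset k^M$ be a subspace of dimension $q\geq1$. Suppose that $W\otimes\kbar$ is the common kernel of a family of linear forms over $\kbar$, whose coefficient vectors have height at most $H_0$. Then some nonzero $\xi\in W$ satisfies
$$h(\xi)\leq\frac Mq\Big(H_0+\frac12\log M\Big)+\gamma_k,$$
where $\gamma_k$ depends only on $k$.
\end{lemma}

Indeed, \cite[Theorem 2.9.4]{BG} gives a nonzero $\xi\in W$ with $h(\xi)\leq h(W)/q+\gamma_k$. Here $h(W)$ is the height of the Pl\"ucker coordinates of $W$, with Euclidean norms at the infinite places, and it does not change when $k$ is enlarged. Choose $M-q$ independent forms from the family. Hadamard's inequality \cite[Remarks 2.8.9 and 2.9.8]{BG} then gives $h(W)\leq(M-q)(H_0+\frac12\log M)$.

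\subsection{Heights along an orbit}
In homogeneous coordinates, $f_t$ is given by
$$F_t(X,Y)=\big((X^2-tY^2)^2,\ 4XY(X-Y)(X-tY)\big).$$
For $t\neq0,1$, the two components have no common zero besides $(0,0)$. The next estimate is classical; compare \cite{CS}.

\begin{lemma}\label{orbit}
There is an absolute constant $C$ such that
$$h(c_n(t))\leq2\cdot4^n\,\hhat_c(t)+C\,(1+h(t))$$
for all $c\in\Qbar(t)$, all $n\geq0$ and all $t\in\Qbar\setminus\{0,1\}$.
\end{lemma}

\begin{proof}
Let $\Delta\in\Z[t]$ be the resultant of the components of $F_t$. Both $\Delta X^7$ and $\Delta Y^7$ are combinations of these components, with cubic forms over $\Z[t]$ as multipliers. So at every place
$$|\Delta(t)|_v\,\|(X,Y)\|_v^4\leq C_v\max\{1,|t|_v\}^{\kappa}\,\|F_t(X,Y)\|_v,$$
where $C_v$ and $\kappa$ are absolute constants and $C_v=1$ at finite places. Since $\Delta(t)\neq0$, the product formula gives $4h(z)\leq h(f_t(z))+C(1+h(t))$ for all $z\in\P^1(\Qbar)$. Iterating,
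$$h(z)\leq4^{-m}h(f_t^m(z))+C(1+h(t)).$$
Take $z=c_n(t)$ and let $m\to\infty$.
\end{proof}

\section{Marked points}

Here we prove Proposition \ref{growth}, and we bound $1/c_n$ near a point of $\Tor_2(c)$.

\subsection{Proof of Proposition \ref{growth}}
The degree count is the one made in \cite[\S3]{DWY}. For a constant $c\neq0,1$, define polynomials in $t$ by $(X_n,Y_n)=F_t^n(c,1)$. They have no common zero $t\neq0,1$. They have none at $0$ or $1$ either, because induction gives
$$X_n(0)=c^{4^n},\qquad X_n(1)-Y_n(1)=(c-1)^{4^n}.$$
We have $\deg X_1=2$ and $\deg Y_1=1$. If $\deg Y_n<\deg X_n$, the formula for $F_t$ shows that $\deg Y_{n+1}<\deg X_{n+1}=4\deg X_n$. Hence $c_n=X_n/Y_n$ has degree $2\cdot4^{n-1}$ for $n\geq1$.

Now let $c$ be any marked point of full growth, and let $n$ be large. By the Riemann--Hurwitz formula, $c_n^{-1}\{0,1,\infty\}$ has at least $\deg c_n+2$ points. Those other than $0,1,\infty$ belong to $\Tor_2(c)$, since $f_t$ sends $0,1,\infty$ to $\infty$. So $\Tor_2(c)$ is infinite. \qed

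\subsection{Bounds near a pole}
The degree of $c_n$ is exponential in $n$, but the logarithms of the radii in the next lemma are only linear in $n$. This is the source of the gain in \S\ref{comparison}.

\begin{lemma}\label{radii}
Let $c\in k(t)$ have full growth, and let $t_0\in k\setminus\{0,1\}$ satisfy $c_m(t_0)=\infty$. Put $u_n(s)=1/c_n(t_0+s)$. There are numbers $r_v\in(0,1]$, all but finitely many equal to $1$, such that for all $n\geq m$ we have $u_n(0)=0$ and
$$|u_n(s)|_v\leq1\quad\text{for all $s\in\C_v$ with }|s|_v<r_v^{\,n+1}.$$
\end{lemma}

\begin{proof}
The formula for $f_t$ gives $u_{n+1}=u_n\,g(s,u_n)$, where
$$g(s,u)=\frac{4(1-u)\big(1-(t_0+s)u\big)}{\big(1-(t_0+s)u^2\big)^2}.$$
Both $g(s,u)$ and $u_m(s)/s$ are quotients of polynomials over $k$ whose denominators have constant term $1$. So we can choose $r_v\in(0,1]$ such that both are bounded by $1/r_v$ when $|s|_v,|u|_v<r_v$. At a finite place where all the coefficients are integral, we take $r_v=1$. Induction on $j\geq0$ now gives
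$$|u_{m+j}(s)|_v\leq r_v^{-(j+1)}|s|_v\qquad\text{for }|s|_v<r_v^{\,j+1}.$$
Indeed, if $|s|_v<r_v^{\,j+2}$, then the inequality for $j$ gives $|u_{m+j}(s)|_v<r_v$, so the bound on $g$ applies. The lemma follows.
\end{proof}

\section{Comparison of heights}\label{comparison}

This section contains the proof of Theorem \ref{transfer}. The construction itself involves no dynamics, so we state it for arbitrary rational functions.

\subsection{An auxiliary identity}

\begin{prop}\label{aux}
Let $u,y\in k(s)$ have degrees $d,e\geq1$, with $u(0)=0$. Let $H\geq1$. Let $\rho_v\in(0,1]$ equal $1$ for all but finitely many $v$, and put $R=-\sum_vn_v\log\rho_v$. Assume that
\begin{enumerate}
\item[(i)] infinitely many $\sigma\in\kbar$ satisfy $h(\sigma),\,h(u(\sigma)),\,h(y(\sigma))\leq H$;
\item[(ii)] for every $v$, we have $|u|_v\leq1$ on the disc $|s|_v<\rho_v$ in $\C_v$.
\end{enumerate}
Let $L>e/d$ be an integer, and put $N=dL$ and $q=N-e$. Then
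$$h(y(0))\leq\frac{5N(d+L)H}{q}+qR+\gamma_k.$$
\end{prop}

\begin{proof}
Write $u=u_1/u_2$ and $y=y_1/y_2$ in lowest terms; note that $u_2(0)\neq0$. Since $s$ has degree $d$ over $k(u)$, the $N$ monomials
$$s^iu^j,\qquad0\leq i<d,\quad0\leq j<L,$$
are linearly independent over $k$. Let $V$ be their span. Multiplication by $u_2^{L-1}$ maps $V$ into the space of polynomials of degree less than $N$, and it is onto because the dimensions agree. So the space $W$ of pairs $(A,B)\in V^2$ with $A=yB$ consists exactly of the pairs
\begin{equation}\label{pairs}
(A,B)=\frac{w}{u_2^{L-1}}\,(y_1,y_2),\qquad w\in k[s],\quad\deg w<q.
\end{equation}
In particular $\dim W=q$. We use the monomials to identify $V^2$ with $k^{2N}$.

We first find a small element of $W$. A rational function with infinitely many zeros vanishes identically. Hence $W\otimes\kbar$ is the common kernel of the linear forms
$$(A,B)\mapsto A(\sigma)-y(\sigma)B(\sigma),$$
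where $\sigma$ runs over the points in (i) that are not poles of $u$ or $y$. Such a form has coefficients $\sigma^iu(\sigma)^j$ and $-y(\sigma)\sigma^iu(\sigma)^j$, so its height is at most $(d+L)H$. Also $\frac12\log(2N)\leq d+L$. Lemma \ref{siegel} therefore provides a nonzero pair $(A,B)\in W$ whose coordinate vector $\xi\in k^{2N}$ satisfies
\begin{equation}\label{small}
h(\xi)\leq\frac{4N(d+L)H}{q}+\gamma_k.
\end{equation}

We now recover $y(0)$ from this pair. Let $T$ be the order of vanishing at $0$ of the polynomial $w$ in (\ref{pairs}), so that $T<q$. Let $\alpha$ and $\beta$ be the coefficients of $s^T$ in the Taylor series of $A$ and $B$. By (\ref{pairs}), the vector $(\alpha,\beta)$ is a nonzero multiple of $(y_1(0),y_2(0))$, so $h(y(0))=h(\alpha,\beta)$.

By (ii), every monomial $s^iu^j$ is bounded by $1$ on the disc $|s|_v<\rho_v$. Cauchy's inequality, which holds at all places, bounds its coefficient of $s^T$ by $\rho_v^{-T}$. Thus
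$$\|(\alpha,\beta)\|_v\leq\varepsilon_v\,\rho_v^{-T}\,\|\xi\|_v,$$
where $\varepsilon_v=N$ at infinite places and $\varepsilon_v=1$ at finite places. Summing over $v$ gives
$$h(y(0))\leq h(\xi)+qR+\log N.$$
The result follows from (\ref{small}), since $\log N\leq d+L\leq N(d+L)H/q$.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}
Let $\tau_j$ be as in condition (3); both $\hhat_a(\tau_j)$ and $\hhat_b(\tau_j)$ tend to $0$. Choose $\ell$ with $\deg a_\ell>C$. By Lemma \ref{orbit},
$$(\deg a_\ell)\,h(\tau_j)\leq h(a_\ell(\tau_j))+O(1)\leq C\,h(\tau_j)+O(1)$$
as $j\to\infty$. So the heights $h(\tau_j)$ are bounded.

Fix $t_0\in\Tor_2(a)$, and a number field $k$ containing $t_0$ and the coefficients of $a$ and $b$. For large $n$, we apply Proposition \ref{aux} to
$$u(s)=1/a_n(t_0+s),\qquad y(s)=b_{2n}(t_0+s).$$
For each fixed $n$, all but finitely many $j$ satisfy $4^n\hhat_a(\tau_j)\leq1$ and $16^n\hhat_b(\tau_j)\leq1$. By Lemma \ref{orbit} and the bound on $h(\tau_j)$, the corresponding points $\sigma=\tau_j-t_0$ verify (i), with $H$ \emph{independent of $n$}. Lemma \ref{radii} shows that $u(0)=0$ and verifies (ii), with $\rho_v=r_v^{\,n+1}$. So $R=O(n)$.

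Full growth gives $d\asymp4^n$ and $e\asymp16^n$. Take $L=\lfloor e/d\rfloor+2^n$. Then $(2^n-1)d<q\leq2^nd$, and so
$$L\asymp4^n,\qquad N\asymp16^n,\qquad q\asymp8^n.$$
Proposition \ref{aux} now yields
$$h(b_{2n}(t_0))=O\Big(\frac{16^n\cdot4^n}{8^n}+n\,8^n\Big)=O(n\,8^n).$$
Dividing by $16^n$ and using (\ref{NT}), we obtain $\hhat_b(t_0)=0$. Therefore $t_0\in\Tor(b)$. \qed

\section{Two $2$-adic discs}

In this section we prove Proposition \ref{separate}. As in \cite{Ma,St}, we use the fact that $\infty$ is a $2$-adically attracting fixed point of $f_t$.

\subsection{The location of torsion parameters}

\begin{lemma}\label{disc}
Let $|\cdot|$ be a non-archimedean absolute value on a field of characteristic $0$, with $|2|<1$. Let $t\neq0,1$, and suppose that an element $z\neq0,1,t$ has a finite orbit under $f_t$.
\begin{enumerate}
\item[(a)] If $|z|>1$, then $|t|>|z|$.
\item[(b)] If $|z|\leq1$, then $|t-z^2|<|z-z^2|$.
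\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=\max\{1,|t|\}$. A field element $x$ with $|x|>\lambda$ satisfies $|f_t(x)|=|x|/|4|>|x|$, so its orbit is infinite. As $f_t(z)\neq\infty$, we must have $|f_t(z)|\leq\lambda$.

If $|z|>1$ and $|t|\leq|z|$, then $|f_t(z)|\geq|z|/|4|>\lambda$. This contradiction proves (a).

If $|z|\leq1$ and $\delta=|t-z^2|\geq|z-z^2|$, then $|z-t|\leq\delta$. Moreover $\lambda|z-z^2|\leq\delta$: this is the assumption when $|t|\leq1$, and when $|t|>1$ we have $\delta=\lambda$. Hence
$$|f_t(z)|=\frac{\delta^2}{|4|\,|z-z^2|\,|z-t|}\geq\frac{\lambda}{|4|}>\lambda.$$
This contradiction proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{separate}}
Extend the $2$-adic absolute value to $\Qbar$. If $|a|\geq|b|$ and $|a|>1$, then $b\in\Tor(a)$ contradicts Lemma \ref{disc}(a). By symmetry, it follows that $|a|,|b|\leq1$. For $c=a,b$, consider the open disc
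$$D_c=\{t\in\Qbar:|t-c^2|<|c-c^2|\}.$$
It does not contain $c$, but by Lemma \ref{disc}(b) it contains every other element of $\Tor(c)$. In particular $a\in D_b$ and $b\in D_a$.

An element of $\Tor(a)\cap\Tor(b)$ other than $a$ and $b$ would lie in both discs. Two ultrametric discs that meet are nested, so by symmetry we could assume $D_b\subset D_a$. This would give $a\in D_a$, which is false. \qed

\medskip
The proof of Theorems \ref{MZ} and \ref{main} is now complete.

\section{The proof of Theorem \ref{moving}}

We quote two further results in this section. The first is the theorem of \cite{MZ2}: if $a,b\in\C(t)$ and $\Tor(a)\cap\Tor(b)$ is infinite, then $P_a$ and $P_b$ satisfy a nontrivial $\Z$-linear relation identically. The second concerns an elliptic curve with nonconstant $j$-invariant over the function field of a curve: its canonical height differs from $\frac12h(x(P))$ by a bounded amount, and vanishes only at torsion points \cite[Theorems III.4.3 and III.5.4]{Si}.

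\subsection{Reduction to one implication}
Let $c\in\C(t)\setminus\{0,1,t\}$. Extend the $2$-adic absolute value to $\C$, and then to $\C(t)$ by the Gauss norm. Then $|t|=1$, and the residue class of $t$ is not a square. If $c$ had a finite orbit in $\P^1(\C(t))$, Lemma \ref{disc} would give either $|t|>1$, or $|c|\leq1$ and $|t-c^2|<1$. Both are impossible, so $P_c$ is not identically torsion. Its canonical height over the function field is therefore positive, and $c$ has full growth. By Proposition \ref{growth}, $\Tor_2(c)$ is infinite.

The implications $(4')\Rightarrow(2)\Rightarrow(1)\Rightarrow(3)$ follow at once. The theorem of \cite{MZ2} gives $(1)\Rightarrow(4')$, both coefficients being nonzero because neither point is identically torsion. It remains to prove $(3)\Rightarrow(1)$. For $a,b\in\Qbar(t)$, this follows from Theorem \ref{transfer}.

\subsection{Transcendental coefficients}\label{functionfield}
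Suppose now that $a\notin\Qbar(t)$. Let $k$ be a finitely generated extension of $\Qbar$ containing the coefficients of $a$ and $b$. A polarized normal projective model of $k$ defines a product formula, and hence a height on $\kbar$ which vanishes exactly on $\Qbar$. Condition (3) refers to this height and to parameters $\tau_j\in\kbar$.

Passing to the generic curve section of the model \cite[14.5.8]{BG} enlarges the field of constants and preserves heights up to scale. So we may work over the function field of a smooth projective curve $Z$ over an algebraically closed field.

Lemma \ref{siegel} holds over such a field, and hence over its finite extensions. To see this, let $g$ be the genus of $Z$. The subspace $W$ defines a subbundle $\mathcal W\subset\mathcal O_Z^M$ of rank $q$ and degree $-h(W)$, and $h(W)\leq MH_0$ as before. If $D$ is a divisor of degree $\lfloor h(W)/q\rfloor+g$, then Riemann--Roch gives a nonzero section of $\mathcal W(D)$. This section is a vector in $W$ of height at most $\deg D$.

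Lemmas \ref{orbit} and \ref{radii} and Proposition \ref{aux} use nothing else about $k$ beyond the product formula. So the argument of \S\ref{comparison} shows that $\hhat_b$ vanishes on $\Tor_2(a)$.

We finish as in \cite[\S7]{DWY}. If $t_0\in\Tor_2(a)$ is algebraic, then $a(t_0)\in\P^1(\Qbar)$. Since $a\notin\Qbar(t)$, this happens for only finitely many $t_0$. At each of the infinitely many other $t_0\in\Tor_2(a)$, the curve $E_{t_0}$ has nonconstant $j$-invariant, so $\hhat_b(t_0)=0$ implies $t_0\in\Tor(b)$. Thus (1) holds. \qed

\end{document}
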